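\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)},leftmargin=1cm}

\newtheorem{mytheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{myremark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathbf{S}}
\newcommand{\cO}{\mathbf{O}}
\newcommand{\cSf}{\mathbf{S_4}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GSp}{GSp}
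\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}

\title[Uniform spread of symplectic and orthogonal groups]{A short proof of Harper's theorem on the uniform spread of symplectic and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D06; Secondary 20E28, 20F05, 20P05}
\keywords{Classical groups; Maximal subgroups; Uniform spread}

\begin{abstract}
Harper proved that, apart from $S_6$, every almost simple symplectic or odd-dimensional orthogonal group that is cyclic modulo its socle has uniform spread at least two. We give a short proof, starting as he does from the known cases of simple groups and of groups with socle $A_6$. We use an element with cyclic centraliser, and we estimate its generation probabilities by counting vectors. No machine computation and no fixed point ratio bounds from the literature are needed.
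\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite noncyclic group, and call $g$ a \emph{mate} of $x$ if $\langle x,g\rangle=G$. The \emph{spread} $s(G)$ is the largest $k$ for which any $k$ nontrivial elements have a common mate. The \emph{uniform spread} $u(G)$ is defined in the same way, except that the mates must come from one conjugacy class chosen in advance. The condition $s(G)\ge1$ is known as \emph{$\frac32$-generation}.

Guralnick and Kantor \cite{GK} showed that the finite simple groups are $\frac32$-generated. Breuer, Guralnick and Kantor \cite{BGK} improved this to $u(G)\ge2$, and conjectured that a finite group is $\frac32$-generated whenever all its proper quotients are cyclic. Burness, Guralnick and Harper \cite{BGH} proved the conjecture, relying on \cite{BG,H17,Hbook} for the almost simple classical groups. Our subject is the main theorem of \cite{H17}. Put
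\[
\mathcal T=\{\PSp_{2m}(q)' \mid m\ge2\}\cup\{\Omega_{2m+1}(q)\mid q\text{ odd},\ m\ge3\},
\]
and let $\mathcal A$ consist of the groups $\langle T,\theta\rangle$ with $T\in\mathcal T$ and $\theta\in\Aut(T)$.

\begin{mytheorem}[Harper]\label{thm:main}
If $G\in\mathcal A$ and $G\not\cong S_6$, then $u(G)\ge2$. Moreover, $u(S_6)=0$ and $s(S_6)=2$.
\end{mytheorem}

Two cases of Theorem~\ref{thm:main} are older than \cite{H17}, and we quote them. Simple groups are covered by \cite[Theorem 1.2]{BGK}. Groups with socle $A_6\cong\PSL_2(9)$, including the assertions about $S_6$, are covered by the work of Burness and Guest \cite{BG} on linear groups. For the remaining groups we prove the following, where $P(x,s)$ is the proportion of conjugates of $s$ that are not mates of $x$.

\begin{mytheorem}\label{thm:prob}
Let $G\in\mathcal A$ be nonsimple, with $\soc(G)\not\cong A_6$. Then there exists $s\in G$ such that $P(x,s)<\frac12$ for all $x\in G$ of prime order.
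\end{mytheorem}

\begin{myremark}
Theorem~\ref{thm:prob} includes the groups over small fields that are treated with \textsc{Magma} in \cite{H17}. For instance, for $\Sp_6(4).2$ the estimate obtained there for transvections exceeds $\frac12$. We do not reprove the further results of \cite{H17} on larger and asymptotic values of $u(G)$.
\end{myremark}

The framework is the probabilistic method of \cite{GK}: choose $s$, describe the set $\M(G,s)$ of maximal subgroups containing it, and bound the probability that a random conjugate of $x$ lies in one of them. Two observations shorten the work.

First, we arrange that $s$ has a cyclic centraliser in the group of inner-diagonal automorphisms. Several awkward maximal subgroups are centralisers of automorphisms of prime order, and few such automorphisms can commute with $s$. This replaces the study of how conjugacy classes split in these subgroups.

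Second, outside $\Sp_4(2^f)$, our element stabilises a nondegenerate subspace $U$ of dimension $1$ or $2$, and we only need the fixed point ratio on the orbit of $U$. If $x$ moves $U$, then the image of some vector of $U$ has a nonzero component in $U^\perp$. Conjugating $x$ by the classical group on $U^\perp$ randomises this component, while membership of an overgroup of $s$ confines it to a small set. This replaces the fixed point ratio theorems used in \cite{H17}, and it treats diagonal and field automorphisms together.

Several ingredients come from earlier work. Shintani descent was brought to this problem in \cite{BG}, and our version of it follows the approach through commuting pairs in \cite{Des,H21}. Lemma~\ref{lem:count} is a variant of the count of subfield overgroups in \cite[Proposition 2.16]{BG}. The tori that we use in the symplectic groups are those of \cite{H17}, as is the idea of applying \cite{GS} to a power of $s$ with a large eigenspace. In the orthogonal groups we return to the tori of a hyperplane used for simple groups in \cite{GK,BGK}. The deep results needed for Theorem~\ref{thm:prob} are the descriptions of maximal subgroups stated in Section~\ref{ss:structure}, all of which are also used in \cite{H17}.

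\section{Preliminaries}

\subsection{Symplectic and orthogonal groups}\label{ss:groups}

From now on $G$ is as in Theorem~\ref{thm:prob} and $T=\soc(G)$. Write $q=p^f$ with $p$ prime, $d=(2,q-1)$ and $K=\overline{\F}_p$. Since $\Sp_{2m}(2)$ has no outer automorphisms for $m\ge3$, we have $q\ge3$. For $q$ odd we regard $\PSp_4(q)$ as $\Omega_5(q)$. This leaves three cases.
\[
\begin{array}{ccccl}
\toprule
\text{Case} & T & n & X & \text{Conditions}\\
\midrule
\cS & \PSp_{2m}(q) & 2m & \PGSp_{2m}(K) & m\ge3\\
\cO & \Omega_{2m+1}(q) & 2m+1 & \SO_{2m+1}(K) & m\ge2,\ q\text{ odd}\\
\cSf & \Sp_4(q) & 4 & \Sp_4(K) & q\text{ even}\\
\bottomrule
\end{array}
\]
Let $V=\F_q^n$ and $\Vb=K^n$ carry the standard bilinear form $(\ ,\ )$, and in case $\cO$ the quadratic form $Q$. Maps act on the right. A \emph{point} is a $1$-space, and $[k]_q=(q^k-1)/(q-1)$.

Let $\varphi$ raise coordinates to the power $p$, and put $F=\varphi^f$. The fixed point group $X_F$ is the group of inner-diagonal automorphisms of $T$, and $|X_F:T|=d$. In cases $\cS$ and $\cO$ we have $\Aut(T)=X_F{:}\langle\varphi\rangle$. In case $\cSf$ we have $\Aut(T)=T{:}\langle\rho\rangle$, where $\rho$ is a Steinberg endomorphism of $X$ with $\rho^2=\varphi$. The group $X_F{:}\langle\varphi\rangle$ permutes the subspaces of $V$. In case $\cO$, and whenever $q$ is even, it also acts on the vectors of $V$, because $X_F$ is $\SO(V)$ or $\Sp(V)$.

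Choosing a suitable generator of $G/T$, we may write
\[
G=\langle T,\theta\rangle,\qquad \theta\in\{\sigma,\delta\sigma\},\qquad \sigma^e=F,
\]
where $\sigma$ is a positive power of $\varphi$ or $\rho$, and $\delta\in X_F\setminus T$ if $q$ is odd. If $\theta=\sigma$ then $e\ge2$, since $G\ne T$. If $\sigma$ is a power of $\varphi$, define $q_0$ so that $\sigma$ is the $q_0$-power map. If $\sigma$ is an odd power of $\rho$, define $q_0$ so that $\sigma^2$ is the $q_0$-power map; here $X_\sigma=\Sz(q_0)$. Put $V_0=\F_{q_0}^n$.

For $q$ even, let $\Q$ be the set of quadratic forms on $V$ that polarise to $(\ ,\ )$. It splits into two $T$-orbits, of sizes $\frac12q^{n/2}(q^{n/2}\pm1)$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Let $\tau$ be a semilinear map of $V$ of prime order $r$ that is not linear, and write $q=q_1^r$. Then $C_V(\tau)$ is an $n$-dimensional $\F_{q_1}$-space, and every $\tau$-invariant subspace is spanned by fixed vectors. An element of prime order in $\mathrm{P\Gamma L}(V)\setminus\PGL(V)$ fixes fewer than $q^{n/2}$ points.
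\item In an orthogonal space of dimension $2k\ge4$ and type $\e$ over $\F_q$, the number of nonzero $v$ with $Q(v)=c$ is $(q^k-\e)(q^{k-1}+\e)$ if $c=0$, and $q^{k-1}(q^k-\e)$ otherwise. For $q\ge3$ it lies between $(q^k+1)(q^{k-1}-1)$ and $(q^k-1)(q^{k-1}+1)$. In dimension $2k+1\ge5$, with $q$ odd and $c\ne0$, the number is $q^{2k}\pm q^k$. In each case $\Omega$ is transitive on these vectors.
\item If $q$ is even and $g\in T{:}\langle\varphi\rangle$ fixes a member of $\Q$, then it fixes exactly $|C_V(g)|$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Galois descent; for its last assertion, note that if the element fixes $\langle v\rangle$, then its lift fixing $v$ has prime order. Part (ii) is standard (see \cite[Chapter 2]{KL}). For (iii), if $g$ fixes $Q\in\Q$, then $w\mapsto Q+(\,\cdot\,,w)^2$ is a $g$-equivariant bijection $V\to\Q$.
\end{proof}

\subsection{Subgroup structure}\label{ss:structure}

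In this subsection $H$ is a maximal subgroup of $G$ that does not contain $T$. We state Aschbacher's theorem \cite{Asch} in the form that we will use; see \cite[Tables 3.5.C, 3.5.D and Chapter 4]{KL} and \cite[Chapter 2]{BHR}.

\begin{theorem}\label{thm:asch}
In cases $\cS$ and $\cO$, one of the following holds.
\begin{enumerate}
\item $H$ stabilises a proper nonzero subspace of $V$.
\item $H$ is the stabiliser of an orthogonal decomposition of $V$ into at least two nondegenerate subspaces of equal dimension. This dimension is $1$ only if $q=p$.
\item $H$ has type $\Sp_{n/r}(q^r)$ or $\mathrm O_{n/r}(q^r)$ for a prime $r<n$. So $H\cap X_F$ preserves an orthogonal decomposition of $\Vb$ into $r$ nondegenerate subspaces, which $F$ permutes transitively.
\item We are in case $\cS$, $q$ is odd and $H$ has type $\GL_m(q).2$ or $\GU_m(q)$. So $H$ centralises an involution of $X_F$ with two $m$-dimensional eigenspaces on $\Vb$.
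\item $q$ is odd and $H$ preserves a nontrivial tensor decomposition of $V$, possibly permuting the factors.
\item $q$ is odd, $n\ge8$ is a power of $2$, and $H$ normalises the image of an absolutely irreducible extraspecial group of order $2n^2$.
\item $H$ is a subfield subgroup. So $H=C_G(\tau)$, where $\tau\in X_F\varphi^{f/r}$ is induced by a semilinear map of prime order $r$ dividing $f$.
\item $q$ is even and $H$ is the stabiliser of a member of $\Q$.
\item $H$ lies in the collection $\mathcal S$ of irreducible almost simple subgroups.
\end{enumerate}
\end{theorem}

For $n\ge6$ the next result is a case of a theorem of Guralnick and Saxl \cite[Theorem 7.1]{GS}; the exceptions are tabulated in \cite[Section 2.1]{BW}. For $n=5$ it is \cite[Table 8.23]{BHR}. Recall that $q\ge3$.

\begin{theorem}\label{thm:GS}
In cases $\cS$ and $\cO$, let $H\in\mathcal S$. Assume that $n=5$, or that some nontrivial element of $H\cap X_F$ has an eigenspace of codimension at most $2$ on $\Vb$. Then one of the following holds.
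\begin{enumerate}
\item We are in case $\cO$, $q=p$, and $V$ is the fully deleted permutation module for $\soc(H)=A_c$, where $c\le n+2$.
\item $n=5$, $p\ge5$ and $H\cap X_F\le\PGL_2(q)$, acting on the fourth symmetric power of its natural module.
\item $H\cap X_F=G_2(q)$, where $n=7$, or $n=6$ and $q$ is even.
\item $q$ is odd, $n\ge6$ and $\soc(H)$ is $J_2$, $\PSU_3(3)$, $\Sp_6(2)$ or $\PSU_5(2)$.
\end{enumerate}
\end{theorem}

The last case is described in \cite[Section 14]{Asch} and \cite[Table 8.14]{BHR}.

\begin{theorem}\label{thm:sp4}
In case $\cSf$, put $H_0=H\cap T$. One of the following holds.
\begin{enumerate}
\item $H_0$ is a parabolic subgroup.
\item $\sigma$ is a power of $\varphi$, and $H$ or $H^\rho$ is the stabiliser in $G$ of a member of $\Q$.
\item $H=C_G(\tau)$ with $\tau\in\Aut(T)\setminus T$ of prime order $r$, and $H_0$ is $\Sp_4(q^{1/r})$ or, when $r=2$ and $f$ is odd, $\Sz(q)$.
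\item $\sigma$ is an odd power of $\rho$ and $H=N_G(R)$ for a maximal torus $R$ of $T$, with $H_0=R{:}D_8=\mathrm O_2^\pm(q)\wr S_2$ or $H_0=R{:}4=(q^2+1){:}4$.
\end{enumerate}
\end{theorem}

\subsection{Shintani descent}

Let $\pi\colon\widetilde X\to X$ be the simply connected cover, so that $T=\pi(\widetilde X_F)$, and put $T_0=\pi(\widetilde X_\sigma)$. Then $|X_\sigma:T_0|=d$.

\begin{lemma}\label{lem:descent}
Let $y_0\in X_\sigma$. There exist $a\in X$ and an element $s$ of the coset $X_F\sigma\subseteq\Aut(T)$ such that
\begin{enumerate}
\item $s^e=y_0^a$ and $C_{X_F}(s)=C_{X_\sigma}(y_0)^a$;
\item $a$ induces a bijection from the $y_0$-invariant subspaces of $V_0$ to the $s$-invariant subspaces of $V$ (read $s^2$ for $s$ if $\sigma$ is an odd power of $\rho$);
\item $s\in T\sigma$ if and only if $y_0\in T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the semidirect product $X{:}\langle\sigma\rangle$, with $\sigma$ of infinite order. By the Lang--Steinberg theorem, $(y_0^{-1}F)^a=F$ for some $a\in X$. Put $s=\sigma^a$. As $\sigma$ commutes with $y_0^{-1}F$, the element $s$ commutes with $F$, so $s\in X_F\sigma$. Moreover
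\[
s^e=y_0^aF\qquad\text{and}\qquad\langle s,F\rangle=\langle\sigma,y_0\rangle^a .
\]
Since $F$ acts trivially on $T$, the first equation gives $s^e=y_0^a$ in $\Aut(T)$. In the second, taking centralisers in $X$ completes (i), and taking invariant subspaces of $\Vb$ gives (ii). If $\sigma$ is an odd power of $\rho$, then $e$ is even and we use $\langle s^2,F\rangle=\langle\sigma^2,y_0\rangle^a$ for (ii).

If $y_0\in T_0$, carry out the construction in $\widetilde X$ and apply $\pi$; then $s\in T\sigma$. Conversely, suppose that $s\in T\sigma$. Lift $s$ to $\tilde s\in\widetilde X_F\sigma$ and write $\tilde s=\sigma^b$ with $b\in\widetilde X$. The element $\tilde s^eF^{-1}$ of $\widetilde X$ commutes with $\tilde s$, so it lies in $(\widetilde X_\sigma)^b$. Hence $y_0^a\in T_0^{\pi(b)}=T_0^a$, the last equality holding because $\pi(b)a^{-1}\in X_\sigma$.
\end{proof}

\begin{lemma}\label{lem:count}
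Let $s\in X_F\sigma$, let $y=s^e$, and let $j=|C_{X_F}(s):\langle y\rangle|$. For each prime $r$, a coset of $X_F$ in $\Aut(T)$ contains at most $j\cdot(r,|y|)$ elements of order $r$ that commute with $s$.
\end{lemma}

\begin{proof}
The elements of the coset that commute with $s$, if there are any, form a union of $j$ cosets of $\langle y\rangle$, and they all commute with $y$. If $\tau$ is one of them and has order $r$, then $(y^i\tau)^r=1$ if and only if $y^{ir}=1$.
\end{proof}

\section{Fixed point ratios}

For $H\le G$ with $G=TH$, the fixed point ratio of $x\in G$ on $G/H$ is $\fpr(x,G/H)=|x^T\cap H|/|x^T|$. In cases $\cS$ and $\cO$ we need only the following estimate. The orthogonal bound is an instance of the general bound of Liebeck and Saxl \cite{LS}, but a direct count is short and includes $\Omega_5(3)$.

\begin{proposition}\label{prop:fprU}
Let $U$ be a nondegenerate subspace of $V$, of dimension $2$ in case $\cS$ and $1$ in case $\cO$. Let $x\in G$ have prime order, and let $\alpha$ be the proportion of members of $U^T$ that $x$ stabilises. Then
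\[
\alpha\le(q-1)^{-2}+2q^{-4}\ \text{ in case }\cS,\qquad \alpha\le\frac4{3q}\ \text{ in case }\cO.
\]
\end{proposition}

\begin{proof}
Consider case $\cS$. The element $x$ fixes at most $[n-1]_q+1$ points, as we see from its eigenspaces if $x\in X_F$ and from Lemma~\ref{lem:basic}(i) otherwise. Choose a random point $Y$, and then a random point $Y'$ among the $q^{n-1}$ points not perpendicular to $Y$. Then $Y+Y'$ is uniformly distributed in $U^T$. The probability that $x$ fixes both points is at most
\[
\frac{[n-1]_q+1}{[n]_q}\cdot\frac{[n-1]_q}{q^{n-1}}\le\frac1{(q-1)^2}.
\]
If $x$ moves $Y$ and stabilises $Y+Y'$, then $Y'\le Y+Yx$, which has probability at most $q/q^{n-1}\le q^{-4}$. The same holds with $Y$ and $Y'$ exchanged.

Now consider case $\cO$. Let $c$ be the value of $Q$ on a vector spanning $U$. At least $q^{2m}-q^m$ vectors $v$ satisfy $Q(v)=c$, and we claim that at most $q^{2m-1}+q^{m-1}+2$ of them span a point fixed by $x$. If $x\notin\SO(V)$, there are fewer than $2q^{m+1/2}\le q^{2m-1}$ by Lemma~\ref{lem:basic}(i).

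If $x\in\SO(V)$, these vectors lie in the eigenspaces for $1$ and $-1$. If one eigenspace is a hyperplane, then $\pm x$ is a reflection, so the hyperplane is nondegenerate and Lemma~\ref{lem:basic}(ii) gives the claim. Otherwise, note that a $k$-space contains at most $2q^{k-1}$ solutions of $Q(v)=c$, since each coset of a nonsingular point contains at most two. The two eigenspaces then contain at most $2q^{2m-2}+2q\le q^{2m-1}$ solutions.

The claim gives $\alpha\le4/(3q)$, because $7q^m+6q\le q^{2m}$.
\end{proof}

In case $\cSf$, a \emph{root element} is a transvection or the image of one under $\rho$. The root elements form two $T$-classes of size $q^4-1$, which $\rho$ exchanges. Put $\gamma=2/9$ if $q=4$, and $\gamma=1/q$ if $q\ge8$.

\begin{proposition}\label{prop:fpr4}
In case $\cSf$, let $x\in G$ have prime order.
\begin{enumerate}
\item If $\sigma$ is a power of $\varphi$ and $H$ is the stabiliser of a member of $\Q$, then $\fpr(x,G/H)$ is at most $q/(q^2-1)$ if $x$ is a transvection, and at most $2/(q^2-1)$ otherwise.
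\item If $H$ is as in Theorem~\ref{thm:sp4}(iii) or (iv), then $\fpr(x,G/H)\le\gamma$. If $x$ is a root element, then $\fpr(x,G/H)\le1/(q^2-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The group $\mathrm O_4^\pm(q)$ contains $q^3\mp q$ transvections, which gives the first bound. Any other $x$ has $|C_V(x)|\le q^2$, so it fixes at most $q^2$ forms, out of an orbit of size at least $\frac12q^2(q^2-1)$.

(ii) Put $H_0=H\cap T$. The numbers of transvections in $\Sp_4(q_1)$, $\Sz(q)$ and $\mathrm O_2^\pm(q)\wr S_2$ are $q_1^4-1$, $0$ and $2(q\mp1)$, and $(q^2+1){:}4$ has only $q^2+1$ involutions. Since $H_0^\rho$ has the same type as $H_0$, each class of root elements meets $H_0$ in at most $q^2+1$ elements. This proves the result for root elements.

Assume now that $x$ is not a root element. Put $A=q(q+1)(q^2-1)$. Put $B=720$ if $q=4$, and $B=q^2(q-1)(q^2+1)$ otherwise. Then $A\le B$ and $AB\le\gamma|T|$. The centraliser orders are well known (see \cite[Section 3.4]{BGi}). The order of $C_T(x)$ is $q^4$ if $x$ is an involution of $T$, is at most $|\GU_2(q)|=A$ if $x\in T$ has odd order, and is less than $q^{10/3}$ if $x\notin T$ has odd order. If $x$ is an outer involution, then $C_T(x)$ is $\Sp_4(q^{1/2})$ or $\Sz(q)$.

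Thus $|C_T(x)|\le A$, unless $x$ is an outer involution, when $|C_T(x)|\le B$. Likewise $|H_0|\le A$, unless $H=C_G(\tau)$ for an outer involution $\tau$, when $|H_0|\le B$. Since $x^T\cap H$ lies in a single coset of $H_0$, we obtain
\[
\fpr(x,G/H)\le\frac{|H_0||C_T(x)|}{|T|}\le\gamma
\]
unless both exceptions occur. If they do, then $x^T\cap H\subseteq\{h\tau\mid h\in H_0,\ h^2=1\}$. The groups $\Sp_4(q^{1/2})$ and $\Sz(q)$ have $(q+1)(q^2-1)$ and $(q-1)(q^2+1)$ involutions, so this set has at most $q^2(q+1)$ elements. As $|x^T|\ge q^2(q+1)(q^2-1)$, the ratio is at most $1/(q^2-1)<\gamma$.
\end{proof}

\section{Proof of the main results}

We will always choose $s\in T\theta$, so that $G=T\langle s\rangle$. Then no member of $\M(G,s)$ contains $T$, and $P(x,s)$ is the probability that $\langle x^t,s\rangle\ne G$ for uniformly random $t\in T$. In Sections~\ref{ss:elements}--\ref{ss:prob} we are in case $\cS$ or $\cO$.

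\subsection{Element selection}\label{ss:elements}

Let $E_k^-=\F_{q_0^{2k}}$ and $E_k^+=\F_{q_0^k}\times\F_{q_0^k}$. Each is a quadratic algebra over $\F_{q_0^k}$, with involution $b\mapsto\bar b$. As an $\F_{q_0}$-space, $E_k^\e$ carries the symplectic form $\Tr(\xi u\bar v)$, where $\xi$ is a unit with $\bar\xi=-\xi$. For $q$ odd it also carries the quadratic form $\Tr(u\bar u)$, of type $\e$. The group $Z_k^\e=\{b\mid b\bar b=1\}$ is cyclic of order $q_0^k-\e$, and it acts on $E_k^\e$ by isometries of determinant $1$.

The eigenvalues of $b\in Z_k^\e$ are $\lambda^{\pm q_0^i}$ for $0\le i<k$, where $\lambda\in K$ has order $|b|$. Call $b$ \emph{regular} if they are distinct, which is certainly so if $|b|>q_0^{k-1}+1$. The centraliser of a regular element in $\mathrm{End}(E_k^\e)$ is $E_k^\e$. A regular element is irreducible on $E_k^-$, and its only proper nonzero submodules in $E_k^+$ are the two totally singular factors.

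We now define a sign $\e$ and a maximal torus $C_0$ of $X_\sigma$.

\smallskip
\noindent\textbf{Case $\cS$.} Let $k=m-1$. Take $\e=-$ if $k$ is even and $\e=+$ if $k$ is odd. Write $V_0=E_1^-\perp E_k^\e$, and let $C_0$ be the image in $X_\sigma$ of
\[
\{(b_1,b_2)\in E_1^-\times E_k^\e\mid b_1\bar b_1=b_2\bar b_2\in\F_{q_0}^\times\}\le\GSp(V_0).
\]
Then $|C_0|=(q_0+1)(q_0^k-\e)$, and $C_0\cap T_0$ is the image of $Z_1^-\times Z_k^\e$.

\smallskip
\noindent\textbf{Case $\cO$.} Take $\e=+$ if $m\ge3$, $\theta=\sigma$ and $q_0^m\equiv1\pmod4$, and take $\e=-$ otherwise. Write $V_0=\F_{q_0}\perp E_m^\e$ and let $C_0=Z_m^\e$.

\smallskip
In both cases $|C_0:C_0\cap T_0|=d$, as for any maximal torus \cite[Theorem 2.2.6]{GLS}.

\begin{lemma}\label{lem:cyclic}
The group $C_0$ is cyclic. In case $\cS$ with $q$ odd, its involution is the image of $(-1,1)$.
\end{lemma}

\begin{proof}
Only case $\cS$ needs proof. Since $q_0^k-\e\equiv\pm2\pmod{q_0+1}$, the Sylow subgroups of odd order are cyclic. This suffices if $q$ is even, so let $q$ be odd and suppose that $b_1^2=b_2^2=\mu\in\F_{q_0}^\times$.

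If $\mu$ is a square, we may scale so that $\mu=1$. Then $b_1=\pm1$ and $b_2\bar b_2=1=b_2^2$. So $b_2=\bar b_2$ lies in the field $\F_{q_0^k}$, and $b_2=\pm1$.

If $\mu$ is a nonsquare, then $b_2\bar b_2=b_1\bar b_1=-\mu$. But for $k$ odd $\mu$ has no square root in $E_k^+$, and for $k$ even its square roots lie in $\F_{q_0^k}$, which gives $b_2\bar b_2=\mu$. So the abelian group $C_0$ has a unique involution.
\end{proof}

Let $y_0$ generate $C_0$ if $\theta=\delta\sigma$, and $C_0\cap T_0$ if $\theta=\sigma$. Take $s$ from Lemma~\ref{lem:descent}, so that $s\in T\theta$, and put $y=s^e$.

\begin{proposition}\label{prop:s}
There is a nondegenerate subspace $U$ of $V$, of dimension $2$ in case $\cS$ and $1$ in case $\cO$, such that the following hold.
\begin{enumerate}
\item $C_{X_F}(s)=C_0^a$ contains $\langle y\rangle$ with index at most $d$, and $|s|\ge|C_0|$.
\item The proper nonzero $s$-invariant subspaces are $U$, $U^\perp$ and, if $\e=+$, two totally singular spaces $W_1,W_2$ with $U^\perp=W_1\oplus W_2$, together with $W_i^\perp=U\oplus W_i$.
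\item If $n\ge6$, some power of $y$ is induced by a semisimple isometry $z$ of $\Vb$ with $[\Vb,z]=U\otimes K$. The eigenvalues of $z$ on $U\otimes K$ are $-1$ in case $\cO$, and $\zeta,\zeta^{-1}$ with $|\zeta|=q_0+1$ in case $\cS$.
\item In case $\cS$, some power of $y$ is induced by an isometry of prime order $\ell\ge m$ that is trivial on $U\otimes K$ and has distinct eigenvalues on $U^\perp\otimes K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ correspond to the first summand of $V_0$. By Lemma~\ref{lem:descent}, it is enough to prove the corresponding statements for $y_0$. (For the last part of (i), note that $|s|=e|y|$ and that $e\ge2$ if $\theta=\sigma$.)

In case $\cO$ we have $|y_0|\ge\frac12(q_0^m-\e)>q_0^{m-1}+1$. So $y_0$ has distinct eigenvalues on $V_0$, which gives (i) and (ii). If $m\ge3$, then $|y_0|$ is even by the choice of $\e$. The involution in $\langle y_0\rangle$ is the negative of a reflection, which gives (iii).

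In case $\cS$ the group $\langle y_0\rangle$ contains the image of $Z_1^-\times Z_k^\e$, and both factors have regular generators. This gives (ii) and (iii). Suppose that $g\in\GSp(V_0)$ centralises $y_0$ modulo scalars, so $g$ conjugates each element of $Z_1^-\times Z_k^\e$ to a scalar multiple of itself. For $(b_1,1)$ the scalar is $1$, because the eigenvalue $1$ has multiplicity greater than $n/2$. Hence $g$ preserves both summands, and then the scalar is also $1$ for $(1,b_2)$. Thus $g\in E_1^-\times E_k^\e$, which proves (i).

For (iv), Zsigmondy's theorem \cite{Zs} gives a prime $\ell$ modulo which $q_0$ has order $2k$ if $k$ is even, and order $k$ if $k$ is odd. Then $\ell>k$, and $Z_k^\e$ contains an element of order $\ell$, which is regular.
\end{proof}

\subsection{Maximal subgroups}

\begin{proposition}\label{prop:max}
Apart from the stabiliser of $U$, the members of $\M(G,s)$ are among the following:
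\begin{enumerate}[\rm(a)]
\item the stabilisers of $W_1$ and $W_2$, if $\e=+$;
\item in case $\cS$, at most one stabiliser of a decomposition $V=U\perp V_2\perp\dots\perp V_m$ into $2$-spaces;
\item for each prime $r$ dividing $f$, at most $d\cdot(r,|y|)$ subfield subgroups over $\F_{q^{1/r}}$;
\item for $q$ even, at most one stabiliser of a member of $\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H\in\M(G,s)$. We go through Theorem~\ref{thm:asch}. Reducible subgroups are covered by Proposition~\ref{prop:s}(ii). A subfield subgroup $C_G(\tau)$ contains $s$ only if $\tau$ commutes with $s$, so Lemma~\ref{lem:count} gives (c). As $s$ fixes no point in case $\cS$, Lemma~\ref{lem:basic}(iii) gives (d). The types $\GL_m(q).2$ and $\GU_m(q)$ do not occur, since the only involution in $C_{X_F}(s)$ has eigenspaces of dimensions $2$ and $n-2$.

\smallskip
\emph{Signed permutations.} Suppose that $H$ stabilises a decomposition into points, or is as in Theorem~\ref{thm:GS}(i). Then we are in case $\cO$ with $q=p$, so $\theta\in T\delta$ and $s=y$ has an eigenvalue of order $p^m+1$. On the other hand, the eigenvalues of $s$ are among those of a signed permutation matrix of degree at most $n+2$. Hence $p^m+1\le4m+6$, which forces $(m,p)=(2,3)$. Here $H=2^4{:}S_5$, and this group has no element of order $10$.

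\smallskip
\emph{Dimension five.} If $n=5$, only Theorem~\ref{thm:GS}(ii) remains. The nontrivial eigenvalues $\lambda^{\pm1},\lambda^{\pm q_0}$ of $y$ would then have the form $\mu^{\pm1},\mu^{\pm2}$. So $|\lambda|$ would divide $q_0\pm2$ or $2q_0\pm1$, whereas $|\lambda|\ge\frac12(q_0^2+1)>2q_0+1$ for $q_0\ge5$.

\smallskip
From now on $n\ge6$, so $H$ contains the image of $z$. Let $\chi$ be the Brauer character of $\Vb$, chosen in case $\cS$ so that $\zeta$ lifts to $\exp(2\pi i/(q_0+1))$. Then
\begin{equation}\label{eq:chi}
\chi(z)\ge n-3,\qquad\text{and}\qquad\chi(z)\ge n-2\ \text{ if $q$ is odd.}
\end{equation}

\emph{Orthogonal decompositions.} In parts (ii) and (iii) of Theorem~\ref{thm:asch}, $z$ permutes the summands of an orthogonal decomposition of $\Vb$, and these now have dimension at least $2$. Summands moved by $z$ contribute $0$ to $\chi(z)$, so by \eqref{eq:chi} there are none. Hence $U\otimes K$ is the orthogonal sum of its intersections with the summands. It has no proper nonzero nondegenerate subspace, so it lies in one summand. This is impossible in (iii), because $F$ stabilises $U\otimes K$.

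In (ii), the summand containing $U$ is nondegenerate and $s$-invariant, so it equals $U$. Therefore we are in case $\cS$ and $H$ is as in (b). The isometry in Proposition~\ref{prop:s}(iv) has prime order greater than $m-1$, so it stabilises each $V_i$. Thus each nondegenerate space $V_i\otimes K$ is the sum of its eigenspaces for a pair of mutually inverse eigenvalues. This determines the decomposition, and hence $H$.

\smallskip
\emph{Tensor decompositions.} If $z$ permutes the factors nontrivially, then $\chi(z)$ is a product of character values with one term for each cycle. So $|\chi(z)|\le n/2$, contrary to \eqref{eq:chi}. Otherwise we can write $z=z_1\otimes z_2$, with factors of dimensions $n_1\ge2$ and $n_2\ge3$. As $z$ has an eigenvalue of multiplicity one, $z_1$ is not scalar. So each of the $n_2$ eigenvalues of $z_2$ gives a nontrivial eigenvalue of $z$, contrary to $\dim[\Vb,z]\le2$.

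\smallskip
\emph{Extraspecial normalisers.} Let $R$ be the extraspecial group. Coset representatives for $R/Z(R)$ form a basis of $\mathrm{End}(\Vb)$, which $z$ permutes up to sign. If $z$ acts nontrivially on $R/Z(R)$, then $|\chi(z)|^2\le n^2/2$. If it acts trivially, then $z$ is a scalar multiple of a noncentral element of $R$, so $\chi(z)=0$. Both contradict \eqref{eq:chi}, as $n\ge8$.

\smallskip
\emph{The collection $\mathcal S$.} Theorem~\ref{thm:GS} applies, and only its parts (iii) and (iv) remain. A semisimple element of $G_2(q)$ has eigenvalues $\lambda_1^{\pm1},\lambda_2^{\pm1},\lambda_3^{\pm1}$, and also $1$ if $n=7$, where $\lambda_1\lambda_2\lambda_3=1$. For the image of $z$ in $X_F$ such a product is $\zeta^{\pm1}$ or $-1$, so (iii) fails. In (iv) the elements of $H$ have order at most $24$ (see \cite{Atlas}), whereas $|s|\ge|C_0|\ge26$.
\end{proof}

\subsection{Probabilistic method}\label{ss:prob}

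Let $L\le T$ be $\Sp(U^\perp)$ in case $\cS$ and $\Omega(U^\perp)$ in case $\cO$, acting trivially on $U$. According to the type of $H$ in Proposition~\ref{prop:max}, define $\beta(H)$ as follows.
\[
\begin{array}{ccccc}
\toprule
\text{Type of }H & \text{(a), (b)} & \text{(c), $q$ even} & \text{(c), $q$ odd} & \text{(d)}\\
\midrule
\beta(H) & q^{1-m} & q^{1-m} & \frac32q^{-3/2} & \frac5{17}\\
\bottomrule
\end{array}
\]

\begin{lemma}\label{lem:beta}
Let $x\in G$ with $Ux\ne U$, and let $H$ be listed in Proposition~\ref{prop:max}(a)--(d). For uniformly random $g\in L$, the probability that $x^g\in H$ is at most $\beta(H)$.
\end{lemma}

\begin{proof}
View $x$ as a semilinear map, choosing a lift if $T$ is symplectic and $q$ is odd. Pick $u\in U$ with $ux\notin U$, and write $ux=u'+w$ with $u'\in U$ and $0\ne w\in U^\perp$. Then
\[
ux^g=u'+wg.
\]
In case $\cS$, the vector $wg$ is uniformly distributed over the $q^{2m-2}-1$ nonzero vectors of $U^\perp$. In case $\cO$, it is uniformly distributed over the nonzero vectors of $U^\perp$ on which $Q$ takes the value $Q(w)$. We find a necessary condition for $x^g\in H$ in each type.

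(a) If $x^g$ stabilises $W_i^\perp=U\oplus W_i$, then $wg\in W_i$. In both cases this has probability at most $1/(q^{m-1}+1)$, by Lemma~\ref{lem:basic}(ii) in case $\cO$.

(b) Here $(Ux)g=Ux^g$ must be one of $V_2,\dots,V_m$. The group $L$ is transitive on the nondegenerate $2$-spaces of $U^\perp$, and there are $q^{2m-4}(q^{2m-2}-1)/(q^2-1)>q^{4m-8}$ of them. So the probability is at most $(m-1)q^{8-4m}\le q^{1-m}$.

(c) Let $H=C_G(\tau)$, where $\tau$ has order $r$ and $q=q_1^r$. Since $\tau$ commutes with $s$, it stabilises $U$ and $U^\perp$, by Proposition~\ref{prop:s}(ii). By Lemma~\ref{lem:basic}(i) we may choose $u$ to be fixed by $\tau$.

If $q$ is even or we are in case $\cO$, then $G$ and $\tau$ act on vectors. So $x^g\in H$ implies that $\tau$ fixes $ux^g$, and hence $wg$. For $q$ even this has probability $(q_1^{2m-2}-1)/(q^{2m-2}-1)\le q^{1-m}$. In case $\cO$ the vectors of $U^\perp$ fixed by $\tau$ form a nondegenerate orthogonal $2m$-space over $\F_{q_1}$. By Lemma~\ref{lem:basic}(ii), the probability is at most
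\[
\frac{(q_1^m-1)(q_1^{m-1}+1)}{(q^m+1)(q^{m-1}-1)}\le\frac{\frac43q_1^{2m-1}}{\frac89q^{2m-1}}\le\tfrac32q^{-3/2}.
\]
In case $\cS$ with $q$ odd, the same reasoning shows that $\tau$ fixes the point $\langle wg\rangle$. This has probability $[2m-2]_{q_1}/[2m-2]_q\le\frac32(q_1/q)^{2m-3}\le\frac32q^{-3/2}$.

(d) If $x^g$ fixes the form $Q\in\Q$, then $Q(u')+Q(wg)$ is the image of $Q(u)$ under the field automorphism associated with $x$. So $Q(wg)$ has a value that does not depend on $g$. By Lemma~\ref{lem:basic}(ii), this has probability at most $(q^{m-2}+1)/(q^{m-1}+1)\le\frac5{17}$.
\end{proof}

\begin{proposition}\label{prop:SO}
In cases $\cS$ and $\cO$, we have $P(x,s)<\frac12$ for all $x\in G$ of prime order.
\end{proposition}

\begin{proof}
Let $\alpha$ be as in Proposition~\ref{prop:fprU}. Let $\beta$ be the sum of $\beta(H)$ over the members $H$ of $\M(G,s)$ other than the stabiliser of $U$. Choose $t\in T$ and $g\in L$ uniformly and independently, so that $tg$ is uniform in $T$. With probability $1-\alpha$ the element $x^t$ moves $U$, and then so does $x^{tg}$. Applying Lemma~\ref{lem:beta} to $x^t$ gives
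\begin{equation}\label{eq:key}
1-P(x,s)\ge(1-\alpha)(1-\beta).
\end{equation}

In case $\cS$, types (a) and (b) contribute at most $q^{-2}$ to $\beta$: there is at most one such subgroup if $m=3$, and $3q^{1-m}\le q^{-2}$ if $m\ge4$. In case $\cO$ they contribute at most $2q^{-2}$, since $\e=+$ implies that $m\ge3$. The primes dividing $f$ have sum at most $f$, so there are at most $df$ subgroups of type (c).

Suppose that $q$ is even, so $q\ge4$ and $|y|$ is odd. If $q=4$ there is at most one subgroup of type (c), and if $q\ge8$ then $fq^{-2}<\frac1{16}$. Hence
\[
\alpha\le\tfrac19+\tfrac1{128}<\tfrac18,\qquad\beta\le\tfrac1{16}+\tfrac1{16}+\tfrac5{17}<\tfrac37,
\]
and \eqref{eq:key} gives $1-P(x,s)>\frac78\cdot\frac47=\frac12$.

Suppose that $q$ is odd. If $q=p$, then $\beta\le\frac19$ in case $\cS$, and $\beta=0$ in case $\cO$ because $\e=-$. If $q\ne p$, then
\[
\beta\le2q^{-2}+3fq^{-3/2}\le\tfrac2{81}+\tfrac29<\tfrac14.
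\]
In case $\cO$ with $q=3$ we have $\alpha\le\frac49$ and $\beta=0$, so $P(x,s)\le\frac49$. Otherwise $\alpha\le\frac13$, and \eqref{eq:key} gives $1-P(x,s)>\frac23\cdot\frac34=\frac12$.
\end{proof}

\subsection{Four-dimensional symplectic groups in even characteristic}

\begin{proposition}\label{prop:S4}
In case $\cSf$, there exists $s\in T\theta$ with $P(x,s)<\frac12$ for all $x\in G$ of prime order.
\end{proposition}

\begin{proof}
Choose $y_0\in X_\sigma$ of order $q_0^2+1$ if $X_\sigma=\Sp_4(q_0)$, and of order $q_0+\sqrt{2q_0}+1$ if $X_\sigma=\Sz(q_0)$. Then $C_{X_\sigma}(y_0)=\langle y_0\rangle$ (see \cite{Suz} for the Suzuki groups; $\Sz(2)=5{:}4$). The order of $y_0$ divides $q_0^2+1$, so it is coprime to $6$. Every element of $\Sp_4(q_0)$ of this order, in particular $y_0$ and $y_0^\rho$, is irreducible on $V_0$. Take $s$ from Lemma~\ref{lem:descent} and put $y=s^e$. Then $C_T(s)=\langle y\rangle$, and each of $y$ and $y^\rho$ has four distinct eigenvalues, none equal to $1$.

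We count the members of $\M(G,s)$ of each type in Theorem~\ref{thm:sp4}. There are none of type (i), by Lemma~\ref{lem:descent}(ii). By Lemma~\ref{lem:basic}(iii), each of $y$ and $y^\rho$ fixes at most one member of $\Q$. So in type (ii) there is at most one $H$ that stabilises a form, and at most one $H$ for which $H^\rho$ does.

As $\Aut(T)/T$ is cyclic of order $2f$, Lemma~\ref{lem:count} bounds the number of type (iii) by the sum of $(r,|y|)$ over the primes $r$ dividing $2f$. This sum is $1,2,1$ for $q=4,8,16$, and is at most $1+f$ in general, so it never exceeds $q/4$.

In type (iv), $y\in R$ because $H_0/R$ is a $2$-group. Since $y$ has distinct eigenvalues, $C_T(y)$ is a maximal torus, so $R=C_T(y)$. Thus there is at most one subgroup of type (iv).

Now bound $P(x,s)$ by the sum of $\fpr(x,G/H)$ over $H\in\M(G,s)$, using Proposition~\ref{prop:fpr4}. If $\sigma$ is an odd power of $\rho$, then
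\[
P(x,s)\le\Bigl(\frac q4+1\Bigr)\gamma\le\frac49 .
\]
Now let $\sigma$ be a power of $\varphi$, and note that $\fpr(x,G/H)=\fpr(x^\rho,G/H^\rho)$. If $x$ is not a root element, then
\[
P(x,s)\le\frac q4\gamma+\frac4{q^2-1}\le\frac{22}{45}.
\]
If $x$ is a root element, then only one of $x$ and $x^\rho$ is a transvection, so
\[
P(x,s)\le\frac{q/4+q+2}{q^2-1}\le\frac7{15}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:prob}]
Theorem~\ref{thm:prob} is the combination of Propositions~\ref{prop:SO} and \ref{prop:S4}. For Theorem~\ref{thm:main}, by \cite{BGK} and \cite{BG} we may assume that $G$ is as in Theorem~\ref{thm:prob}. Let $x_1,x_2\in G$ be nontrivial, and let $x_i'$ be a power of $x_i$ of prime order. Since $P(x_1',s)+P(x_2',s)<1$, some conjugate of $s$ is a mate of both $x_1'$ and $x_2'$, and therefore of both $x_1$ and $x_2$. Hence $u(G)\ge2$.
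\end{proof}

\end{document}
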